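\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{THE POWER LAW FOR THE TIME SHIFT OF SPECTRAL COMPONENTS\\
AS A NECESSARY AND SUFFICIENT CRITERION OF LAG SYNCHRONIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The time shift $\tau$ between spectral components of coupled nonidentical chaotic oscillators is studied as a function of the coupling strength $\eps$. It is proved, to first order in the mismatch and under uniform transverse hyperbolicity, that lag synchronization is equivalent to the law $\tau\propto\eps^{-1}$. One frequency band of a typical signal at two values of $\eps$ decides the question, and no other nonzero exponent can occur. At strong coupling and finite mismatch the law holds asymptotically, with or without lag synchronization. Explicit formulas are derived for R\"ossler systems and Van der Pol--Duffing oscillators.
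\end{abstract}

\maketitle

\section*{Introduction}

Interacting chaotic oscillators can adjust their motion in several ways, ranging from the locking of phases to the coincidence of states \cite{PRK,Boc}. In lag synchronization one oscillator nearly repeats the motion of the other after a time $\tau$, although the equations contain no delay. Rosenblum, Pikovsky and Kurths found this regime in detuned R\"ossler systems and estimated the lag in a phase approximation \cite{RPK}.

Hramov, Koronovskii, Kurovskaya and Moskalenko \cite{H} described the regime through the phases of Fourier components. They derived the dependence $\tau\sim\eps^{-1}$ on the coupling strength for a pair of weakly nonlinear periodic oscillators. They then observed it numerically in two chaotic systems and on unstable periodic orbits (UPOs). On this basis they suggested that the law is universal and that it is a criterion of lag synchronization.

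Corron, Blakely and Pethel \cite{CBP} showed that a mismatch which imitates a delayed coupling to first order produces an approximate lag or anticipation. The sufficient condition (a) in Theorem~\ref{T1} below is a general form of their idea. Time shifts were later estimated by transfer functions \cite{BPC} and related to the difference of mean frequencies \cite{PP}. The linearized equation for the error caused by a small mismatch is well known \cite{ROH,SBN}, and so is the smallness of this error at strong coupling \cite{Hale,LS}. To our knowledge, it has not been established that the dependence of a spectral phase on $\eps$ determines the type of synchronization.

In this paper we prove the criterion proposed in \cite{H}, in both directions and in a stronger form. The dimension, the vector field and the form of the diffusive coupling are arbitrary. No phase variable and no decay of correlations are needed. For a small mismatch and a typical scalar signal, each of the following properties is equivalent to lag synchronization of the whole state:
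\begin{itemize}
\item the product $\eps\tau$ for one frequency band is the same at two couplings;
\item the shift of one band follows a power law, with any nonzero exponent, at four couplings;
\item two bands have the same shift at one coupling.
\end{itemize}
The main step is to show that the phases in a single band determine the entire displacement between the oscillators. We also prove that the \emph{asymptotic} law at large $\eps$ is universal in a wide class of systems, so that only the exact law can serve as a criterion.

The paper is organized as follows. Section~\ref{S1} expresses the time shift through the displacement, and Sec.~\ref{S2} inverts this relation. The criterion is proved in Sec.~\ref{S3}, and strong coupling is treated in Sec.~\ref{S4}. Section~\ref{S5} deals with the two chaotic models of \cite{H} and Sec.~\ref{S6} with UPOs. Section~\ref{S7} summarizes the results and their limits.

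\section{Time shift of spectral components}
\label{S1}

Let $F$ be a smooth vector field in $\mathbb R^n$ with flow $\varphi_t$. Let $\mu$ be an ergodic invariant probability measure whose support $K$ is compact and is not an equilibrium. It may describe a chaotic attractor or a single UPO. By ergodicity, either $K$ is a closed orbit of minimal period $P$, or almost every point is nonperiodic. In both cases $F\ne0$ almost everywhere.

A \emph{regime} of two coupled oscillators with states $X_{1,2}$ is an invariant probability measure with compact support. We write $\langle\cdot\rangle$ for its averages and $\|\cdot\|$ for the root mean square. A family of regimes with a small parameter $\delta\ne0$ is \emph{synchronous} if, as $\delta\to0$, the supports eventually lie in any neighborhood of $\{(X,X):X\in K\}$ and the distribution of $X_1$ tends weakly to $\mu$. It is \emph{lag synchronized} if there are lags $\tau\to0$ with
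\begin{equation}
\frac{\|X_2(t)-X_1(t-\tau)\|}{\|X_2(t)-X_1(t)\|}\to0 .
\label{lag}
\end{equation}
In other words, the minimum of the similarity function of \cite{RPK} is negligible compared with its value at zero shift. We shall see in Secs.~\ref{S3} and \ref{S5} that exact coincidence of the shifted states would be too much to require.

An \emph{observable} is a real function $h\in C^1(B)$, where $B$ is a closed ball containing $K$ in its interior. The spectra of the measured signals are defined by
\[
\langle h(X_k(t+s))\,h(X_l(t))\rangle=\int e^{i\Omega s}\,dS_{kl}(\Omega).
\]
The spectrum of $h$ for the isolated system $(F,\mu)$ is denoted by $S_h$. A frequency band is selected by a \emph{window}, that is, a smooth function $\chi\ge0$, $\chi\not\equiv0$, with compact support in $(0,\infty)$. In the periodic case we require $\chi>0$ on at least one harmonic $\Omega_k=2\pi k/P$. The time shift of the band is
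\begin{equation}
\tau(\chi,h)=\frac{1}{\bar\Omega}\arg\int\chi\,dS_{12},\qquad
\bar\Omega=\frac{\int\Omega\chi\,dS_{11}}{\int\chi\,dS_{11}} .
\label{shift}
\end{equation}
For a narrow window this is the phase difference divided by the frequency, as in \cite{H}.

In both limits studied below we shall find that, uniformly on the supports,
\begin{equation}
\dot X_1=F(X_1)+o(1),\qquad X_1-X_2=\delta\,[W(X_1)+o(1)] .
\label{disp}
\end{equation}
Here $W\not\equiv0$ is a continuous vector field on $K$, extended continuously to $B$. We call it the \emph{displacement}. To find the corresponding time shift, put
\begin{equation}
j(s)=\frac1{2\pi}\int\chi(\Omega)\sin\Omega s\,d\Omega,\qquad
Q_\chi(W,h)=\iint j(s)\,(W\cdot\nabla h)(X)\,h(\varphi_sX)\,d\mu\,ds .
\label{Q}
\end{equation}
The function $j$ is odd, decays rapidly with its derivatives, and has $j'(0)>0$. Its Fourier transform is $[\chi(\Omega)-\chi(-\Omega)]/2i$, so
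\begin{equation}
\mathrm{Im}\int\chi\,dS_{12}=\int j(s)\langle h(X_1(0))h(X_2(s))\rangle\,ds,
\qquad Q_\chi(F,h)=\int\Omega\chi\,dS_h .
\label{Im}
\end{equation}

Insert $h(X_1)=h(X_2)+\delta[W\cdot\nabla h+o(1)]$ into the first formula. The autocorrelation of $h(X_2)$ is even and drops out. By (\ref{disp}) and Gronwall's inequality, $X_{1,2}(s)-\varphi_sX_1(0)\to0$ uniformly for bounded $s$. Dominated convergence now shows that the imaginary part is $\delta Q_\chi(W,h)+o(\delta)$. It also allows us to replace $S_{12}$ and $S_{11}$ by $S_h$ in the limits of the real part and of $\bar\Omega$.

Equation (\ref{disp}) also gives, for $\tau\to0$,
\[
X_1(t-\tau)-X_2(t)=\delta[W(X_1)+o(1)]-\tau[F(X_1)+o(1)].
\]
The denominator in (\ref{lag}) has exact order $|\delta|$. Hence (\ref{lag}) holds if and only if $\tau/\delta$ tends to a number $\kappa$ with $W=\kappa F$ in $L^2(\mu)$. By continuity this equality then holds on $K$. We have proved the following.

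\begin{lemma}\label{L1}
For a synchronous family satisfying (\ref{disp}),
\begin{equation}
\frac{\tau(\chi,h)}{\delta}\to\frac{Q_\chi(W,h)}{Q_\chi(F,h)}
\label{T}
\end{equation}
whenever $Q_\chi(F,h)>0$. The family is lag synchronized if and only if $W=\kappa F$ on $K$ for a constant $\kappa$. The lag is then $\kappa\delta+o(\delta)$.
\end{lemma}

Time shifts will be considered only for observables with $Q_\chi(F,h)>0$, that is, with nonzero energy in the band.

The displacement is found from a linear equation. Call a continuous matrix function $A(X)$ \emph{regular} if $\dot e=A(\varphi_tX)e$ has an exponential dichotomy on $\mathbb R$ with constants independent of $X\in K$. Uniform exponential decay is the main example. For each bounded continuous forcing such an equation has exactly one bounded solution, and its supremum is at most a constant times that of the forcing \cite{Cop}.

For a forcing $G(\varphi_tX)$ with continuous $G$, let $W(X)$ be the value of this solution at $t=0$. By uniqueness the solution is $W(\varphi_tX)$, and the bounded function $W$ has a closed graph. Thus $W$ is the only continuous solution on $K$ of
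\begin{equation}
\dot W=AW+G,
\label{lin}
\end{equation}
where the dot means the derivative along $\varphi_t$.

\begin{lemma}\label{L2}
Let $A$ be regular. Suppose that, uniformly in a synchronous family, $\dot X_1=F(X_1)+o(1)$ and a continuous function $e$ of the state obeys
\[
\dot e=[A(X_1)+o(1)]e+\delta[G(X_1)+o(1)].
\]
Then $e=\delta[W(X_1)+o(1)]$ uniformly, with $W$ given by (\ref{lin}).
\end{lemma}

Indeed, let $m$ be the maximum of $|e|$ on the support, and suppose that $m/|\delta|\to\infty$ along a sequence. Start the orbits at points of maximum. By the Arzel\`a--Ascoli theorem a subsequence of $e(t)/m$ converges to a nonzero bounded solution of the homogeneous equation over an orbit in $K$. This is impossible, so $e/\delta$ is bounded. The same compactness argument shows that every limit point of $(X_1,e/\delta)$ starts a bounded solution of the forced equation. It therefore has the form $(X,W(X))$, which proves the lemma.

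\section{Recovery of the displacement from spectral phases}
\label{S2}

The time shift (\ref{T}) ignores amplitudes and all frequencies outside the window. Nevertheless, its values for different observables determine $W$.

\begin{lemma}\label{L3}
Let $W$ be a continuous vector field on $K$ and let $\chi$ be a window. If $Q_\chi(W,h)=0$ for all $h$, then $W=0$ on $K$.
\end{lemma}

In the periodic case we take $s$ modulo $P$ and replace $j$ by
\[
\sum_{l\in\mathbb Z}j(s+lP)=\frac1P\sum_{k\ge1}\chi(\Omega_k)\sin\Omega_ks .
\]
This function is again odd, with positive derivative at zero. In both cases there is then a set $K_0$ of full measure such that $\pi(X,s)=(X,\varphi_sX)$ is injective for $X\in K_0$. Below, $Y=\varphi_sX$ is substituted after differentiation. The proof has three steps.

\emph{Step 1: an identity for functions of two points.} Polarization of $Q_\chi(W,h)=0$ gives
\[
\iint j(s)\,[(W\cdot\nabla h)(X)\,\tilde h(Y)+(W\cdot\nabla\tilde h)(X)\,h(Y)]\,d\mu\,ds=0 .
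\]
The substitution $(X,s)\mapsto(\varphi_sX,-s)$ preserves $d\mu\,ds$, exchanges $X$ and $Y$, and changes the sign of $j$. Applying it to the second term, we obtain
\begin{equation}
\iint j(s)\,\mathcal V\Phi\;d\mu\,ds=0,\qquad
\mathcal V=W(X)\cdot\nabla_X-W(Y)\cdot\nabla_Y,
\label{div}
\end{equation}
for $\Phi=h(X)\tilde h(Y)$. By linearity (\ref{div}) holds for all polynomials $\Phi(X,Y)$, and by approximation for all smooth $\Phi$. If $\Phi$ is symmetric, the same substitution shows that the two terms of $\mathcal V$ contribute equally. In that case
\begin{equation}
\iint j(s)\,W(X)\cdot\nabla_X\Phi\;d\mu\,ds=0 .
\label{sym}
\end{equation}

\emph{Step 2: $W$ is parallel to $F$.} Identity (\ref{div}) says that a certain vector measure has zero divergence. We use the familiar idea that such a measure is tangent to the surfaces which carry it (cf.\ \cite{Sm}), and give the argument directly.

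Take $X_0\in K$ with $F(X_0)\ne0$. Let $I$ be a smooth function which is a first integral of $F$ near $X_0$, and put $\Psi=I(X)-I(Y)$. Insert $\Phi=r\rho(X,Y)\arctan(\Psi/r)$ into (\ref{div}), where $\rho$ is smooth. As $r\to0$, dominated convergence gives
\[
\iint_{\Psi=0}j(s)\,\rho\;\mathcal V\Psi\;d\mu\,ds=0 .
\]
A finite signed measure is determined by smooth test functions, so this equality extends to bounded Borel $\rho$. Take for $\rho$ the indicator of $\pi(C)$, where $C$ is any compact set of pairs $(X,s)$ with $X\in K_0$. Injectivity of $\pi$ shows that $j\,\mathcal V\Psi=0$ almost everywhere on $\{\Psi=0\}$.

For $X$ near $X_0$ and small $s\ne0$ we have $\Psi=0$ and $j(s)\ne0$. Hence
\[
(W\cdot\nabla I)(X)+(W\cdot\nabla I)(\varphi_sX)=0
\]
for almost all such pairs. Since $X_0$ belongs to the support of $\mu$, continuity gives $(W\cdot\nabla I)(X_0)=0$. A flow box at $X_0$ provides $n-1$ first integrals with independent gradients. Therefore $W=aF$ wherever $F\ne0$ on $K$, with a continuous scalar $a$.

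\emph{Step 3: $a$ vanishes.} Suppose that $a(X_0)\ne0$. Choose a smooth $\rho(X)$ with $\rho(X_0)\ne0$, supported in a small ball on which $F\ne0$ and $a$ has a fixed sign. Choose also a smooth even function $b\ge0$ supported in the unit ball, with $b(0)>0$. Put
\[
\Phi_r=\rho(X)\rho(Y)\,b\!\left(\frac{X-Y}{r}\right),\qquad
\ell_r=F(X)\cdot\nabla_X\Phi_r+F(Y)\cdot\nabla_Y\Phi_r .
\]
Both functions vanish for $|X-Y|>r$. They are bounded uniformly in small $r$, because $F$ is Lipschitz. Since $F(Y)\cdot\nabla_Y\Phi_r$ is the derivative of $\Phi_r(X,\varphi_sX)$ in $s$, integration by parts turns (\ref{sym}) into
\begin{equation}
\int a(X)J_r(X)\,d\mu=0,\qquad
J_r(X)=\frac1r\int[j'(s)\Phi_r+j(s)\ell_r]\,ds .
\label{J}
\end{equation}

For $X$ in the support of $\rho$, the coordinate along $F(X)$ grows at a rate bounded below in a ball of fixed radius around $X$. An orbit therefore spends a time $O(r)$ within distance $r$ of $X$ during any unit interval. With the decay of $j$ and $j'$, this shows that $J_r$ is uniformly bounded and that large $|s|$ contribute uniformly little.

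For $X\in K_0$, a compact range of $s$ not containing zero contributes nothing when $r$ is small, since the orbit does not return to $X$ there. Near zero put $s=r\theta$. Only bounded $\theta$ contribute, and $j(s)\ell_r=O(r)$. Thus
\[
J_r(X)\to j'(0)\,\rho(X)^2\int b(\theta F(X))\,d\theta .
\]
The limit is nonnegative, and it is positive near $X_0$. By dominated convergence this contradicts (\ref{J}). So $W=0$ almost everywhere, and hence on $K$. Lemma~\ref{L3} is proved.

Call a set of observables \emph{substantial} if its closure in $C^1(B)$ contains a ball. If a property does not hold on a substantial set, it fails on an open dense set; this is what we mean by failing for a typical observable. A continuous polynomial in $h$ which vanishes on a substantial set vanishes identically. In particular, Lemma~\ref{L3} shows that $Q_\chi(F,h)>0$ for typical $h$.

\begin{lemma}\label{L4}
If the ratio in (\ref{T}) is the same for two windows with disjoint supports and for a substantial set of observables, then $W=\kappa F$ on $K$ for a constant $\kappa$.
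\end{lemma}

To see this, write $N_i=Q_{\chi_i}(W,\cdot)$ and $D_i=Q_{\chi_i}(F,\cdot)$. Then $N_1D_2=N_2D_1$ identically. By (\ref{Im}), the nonzero quadratic forms $D_i$ extend continuously to real $L^2(\mu)$. Spectral projection onto the two bands and their mirror images gives real $u_1,u_2\in L^2(\mu)$ with
\[
D_1(t_1u_1+t_2u_2)=t_1^2,\qquad D_2(t_1u_1+t_2u_2)=t_2^2 .
\]
The resultant of the two binary forms $D_i(t_1h+t_2\tilde h)$ is a continuous polynomial in $(h,\tilde h)$, and it is nonzero at $(u_1,u_2)$. Observables are dense in $L^2(\mu)$. Hence the resultant is nonzero for some pair of observables, and therefore for a dense set of pairs.

On the plane of such a pair $D_1$ and $D_2$ are coprime. So $D_1$ divides $N_1$ there, and the quotient is a constant. Consequently $N_1(h)D_1(\tilde h)=N_1(\tilde h)D_1(h)$, first for these pairs and then for all pairs by continuity. Thus $N_1=\kappa D_1$, and Lemma~\ref{L3} applied to $W-\kappa F$ completes the proof.

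\section{A criterion of lag synchronization}
\label{S3}

Let us now consider oscillators with a small mismatch $\delta$,
\begin{equation}
\dot X_{1,2}=F(X_{1,2})+\delta\,G_{1,2}(X_{1,2})+\eps\,C_{1,2}(X_1,X_2),
\qquad C_{1,2}(X,X)=0 .
\label{sys}
\end{equation}
All functions are smooth. The coupling may be mutual or unidirectional, may be nonlinear, and may involve only some of the variables. Put
\[
G=G_1-G_2,\qquad H(X)=-\partial_{X_1}(C_1-C_2)(X,X).
\]

We call $\eps>0$ \emph{admissible} if $DF-\eps H$ is regular and (\ref{sys}) has a synchronous family at this $\eps$. The second requirement follows from the first in two standard situations. If the first oscillator is an unperturbed drive ($G_1=C_1=0$), the contraction principle gives a unique nearby response to each orbit in $K$. If $K$ is a hyperbolic set, its diagonal copy is hyperbolic at $\delta=0$, because the linearization is block triangular. It then persists, up to a homeomorphism and a change of time close to the identity \cite{FH}, and these carry $\mu$ to a regime.

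Apply Lemma~\ref{L2} to $e=X_1-X_2$. At each admissible $\eps$ we obtain (\ref{disp}), with the displacement $W_\eps$ determined by
\begin{equation}
\mathcal LW_\eps+\eps HW_\eps=G,\qquad \mathcal LW=\dot W-DF\,W .
\label{W}
\end{equation}
This is the linearized equation of \cite{ROH,SBN}. Note that $\mathcal LF=0$. By Lemma~\ref{L1}, the time shift per unit mismatch is
\[
T(\eps,\chi,h)=\lim_{\delta\to0}\frac{\tau(\chi,h)}{\delta}
=\frac{Q_\chi(W_\eps,h)}{Q_\chi(F,h)} .
\]

We assume that the zero Lyapunov exponent of $(F,\mu)$ is simple. This is true for every hyperbolic UPO. In three dimensions it is also true whenever $\mu$ has a positive exponent and the mean divergence of $F$ is negative.

\begin{theorem}\label{T1}
Let $G\not\equiv0$ on $K$, let the zero exponent be simple, and let there be at least four admissible couplings. The following statements, in which all couplings are admissible, are equivalent.
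\begin{itemize}
\item[(a)] $G=cHF$ on $K$ for a constant $c$.
\item[(b)] Lag synchronization takes place at some coupling.
\item[(c)] There is $c\ne0$ such that lag synchronization takes place at every coupling, with lag $c\delta/\eps+o(\delta)$, and $T(\eps,\chi,h)=c/\eps$ for all windows and observables.
\item[(d)] For some window and two distinct couplings, $\eps_1T(\eps_1,\chi,h)=\eps_2T(\eps_2,\chi,h)$ on a substantial set of observables.
\item[(e)] For some window and four distinct couplings, $T(\eps_i,\chi,h)=T_0(h)\,\eps_i^{-\gamma(h)}$ on a substantial set of observables, with $T_0(h)\ne0$ and $\gamma(h)\ne0$.
\item[(f)] For some coupling and two windows with disjoint supports, $T(\eps,\chi_1,h)=T(\eps,\chi_2,h)$ on a substantial set of observables.
\end{itemize}
The constants in (a) and (c) coincide, and the exponent in (e) is necessarily $\gamma=1$.
\end{theorem}

If (a) holds, then $c\ne0$ and $W_\eps=cF/\eps$ solves (\ref{W}). Lemma~\ref{L1} gives (c), which implies (b), (d), (e) and (f). If (b) or (f) holds, then $W_\eps=\kappa F$ by Lemma~\ref{L1} or Lemma~\ref{L4}. Equation (\ref{W}) gives $G=\kappa\eps HF$, which is (a).

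Suppose that (d) holds. The form $Q_\chi(\eps_1W_{\eps_1}-\eps_2W_{\eps_2},\cdot)$ vanishes identically. By Lemma~\ref{L3}, the two fields $\eps_iW_{\eps_i}$ equal the same field $W$. From (\ref{W}),
\[
\mathcal LW+\eps_i(HW-G)=0,\qquad i=1,2 .
\]
Hence $G=HW$ and $\mathcal LW=0$. The latter equation says that $D\varphi_t(X)W(X)=W(\varphi_tX)$, so this vector is bounded for all real $t$.

By the Oseledets theorem \cite{Os}, at almost every point the tangent space splits into subspaces with definite exponents as $t\to\pm\infty$. A vector with a bounded orbit must lie in the subspace with exponent zero, which is spanned by $F$. Thus $W=aF$ almost everywhere. The scalar $a$ is invariant under the flow, so by ergodicity it is a constant $c$. Continuity gives $W=cF$ on $K$, and (a) follows.

Finally, suppose that (e) holds. The exponent may depend on $h$, and we first remove this dependence. Since $G\not\equiv0$, Lemma~\ref{L3} shows that the four forms $Q_i=Q_\chi(W_{\eps_i},\cdot)$ are nonzero. In the closure of the substantial set choose an open ball on which none of them vanishes. By continuity, on this ball
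\begin{equation}
\ln|Q_i|=(1-\theta_i)\ln|Q_1|+\theta_i\ln|Q_2|,\qquad
\theta_i=\frac{\ln(\eps_i/\eps_1)}{\ln(\eps_2/\eps_1)} .
\label{log}
\end{equation}

Fix in the ball an observable $h$ satisfying (e), with exponent $\gamma$. For any $\tilde h$, the functions $q_i(s)=Q_i(h+s\tilde h)$ are nonzero polynomials of degree at most two. Differentiation of (\ref{log}) gives an identity between the rational functions $q_i'/q_i$. Comparing residues at any complex point, we find that the orders of the zeros of $q_i$ there satisfy
\[
m_i=m_1+\theta_i(m_2-m_1).
\]
The four numbers $\theta_i$ are distinct, while $m_i\in\{0,1,2\}$. This forces $m_1=m_2$, so all the $m_i$ are equal. The polynomials $q_i$ are therefore proportional, and their ratios are fixed by the values at $s=0$.

Since $\tilde h$ is arbitrary, the form $\eps_i^\gamma Q_i$ does not depend on $i$. By Lemma~\ref{L3}, neither does the field $W=\eps_i^\gamma W_{\eps_i}$. Equation (\ref{W}) becomes
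\[
\mathcal LW+\eps_iHW=\eps_i^\gamma G,\qquad i=1,\dots,4 .
\]
At a point where $G\ne0$, this makes $\eps^\gamma$ agree with an affine function of $\eps$ at four values. For $\gamma\ne0,1$ that contradicts strict convexity or concavity. Thus $\gamma=1$ and (d) holds. The theorem is proved.

When (a) fails, therefore, a typical signal violates each of the three tests, and lag synchronization is absent at every admissible coupling. When (a) holds approximately, so does the law. Indeed, $W_\eps-cF/\eps$ solves (\ref{W}) with forcing $G-cHF$. If $M_\eps$ is the constant in the bound for that equation, the Cauchy--Schwarz inequality gives
\begin{equation}
\left|T-\frac c\eps\right|\le
M_\eps\max_K|G-cHF|\;\max_K|\nabla h|\;
\frac{\left(\int\chi^2dS_h\right)^{1/2}}{\int\Omega\chi\,dS_h}.
\label{approx}
\end{equation}
For a narrow band at a given frequency, the last factor behaves as the inverse square root of the energy of the band. This agrees with the observation in \cite{H} that energetic components follow the common lag best.

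Two examples with $H$ equal to the identity show that the restrictions on the observable and on the zero exponent are needed. First take the cycle of $\dot Z=(1+i-|Z|^2)Z$ and $G=(1+i)Z$. Then $W_\eps=[i/\eps+1/(\eps+2)]Z$. The special observable $\mathrm{Re}\,Z$ has $T=1/\eps$, although (a) fails. Next let $F$ consist of two such oscillators with incommensurate frequencies, so that the zero exponent on the torus is double. For $G=(iZ_1,0)$ we have $W_\eps=G/\eps$. Now (d) holds for all observables, and (a) again fails.

The asymptotic definition (\ref{lag}) is also essential. Consider a stationary drive $\dot X=F_1(X)$ and a response $\dot X_2=F_2(X_2)+\eps H(X-X_2)$ with constant $H$. An exact lag requires
\[
\eps H[X(t+\tau)-X(t)]=(F_1-F_2)(X(t)).
\]
If this holds at two distinct positive couplings, then $\eps_1(e^{i\Omega\tau_1}-1)=\eps_2(e^{i\Omega\tau_2}-1)$ on the spectrum of $HX$. The two sides lie on circles which meet only at zero. Both sides therefore vanish, and $F_1=F_2$ along the drive. With a true mismatch, an exact lag can thus occur at no more than one coupling.

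\section{Time shift at strong coupling}
\label{S4}

We now allow a mismatch of any size and let $\eps\to\infty$. Divide the state into coupled and uncoupled variables, $X=(u,v)$, and consider
\begin{equation}
\dot u_{1,2}=U_{1,2}(X_{1,2})+\eps\sigma_{1,2}M(u_{2,1}-u_{1,2}),\qquad
\dot v_{1,2}=V(X_{1,2}).
\label{strong}
\end{equation}
Here the functions are smooth, $\sigma_1+\sigma_2=1$, and the eigenvalues of the constant matrix $M$ have positive real parts. The variables $v$ may be absent. Both chaotic models of \cite{H} have this form.

Put $U=\sigma_2U_1+\sigma_1U_2$ and $F=(U,V)$. Take a synchronous family for this field, with small parameter $\delta=1/\eps$. Assume that $\partial_vV$ is regular and that $U_1\not\equiv U_2$ on $K$.

The difference $u_1-u_2$ is the bounded solution of a stable linear equation, so
\[
u_1-u_2=\int_0^\infty e^{-\eps Ms}\,[U_1(X_1)-U_2(X_2)](t-s)\,ds=O(\eps^{-1}).
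\]
The velocities in (\ref{strong}) are therefore bounded uniformly in $\eps$, and the bracket is uniformly Lipschitz in time. It follows that
\[
\eps(u_1-u_2)=M^{-1}(U_1-U_2)(X_1)+o(1),
\]
and hence $\dot X_1=F(X_1)+o(1)$. Lemma~\ref{L2} now applies to $v_1-v_2$. We obtain (\ref{disp}) with $W=(W_u,W_v)$, where
\begin{equation}
W_u=M^{-1}(U_1-U_2),\qquad \dot W_v=\partial_vV\,W_v+\partial_uV\,W_u .
\label{Winf}
\end{equation}
If $W_u=\kappa U$, then $W_v=\kappa V$ by uniqueness. Lemmas~\ref{L1}, \ref{L3} and \ref{L4} thus give the following result.

\begin{theorem}\label{T2}
Under the assumptions of this section, for every window
\begin{equation}
\tau(\chi,h)=\frac1\eps\,\frac{Q_\chi(W,h)}{Q_\chi(F,h)}+o(\eps^{-1}),
\label{univ}
\end{equation}
with $W$ given by (\ref{Winf}). The coefficient is nonzero for an open dense set of observables. Moreover, the following are equivalent: the family is lag synchronized; $U_1-U_2=\kappa MU$ on $K$ for a constant $\kappa$; the coefficient is the same in two disjoint bands for a substantial set of observables.
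\end{theorem}

So the asymptotic slope $-1$ appears for typical signals whatever the mismatch $U_1-U_2\not\equiv0$. By itself it says nothing about lag synchronization.

\section{Van der Pol--Duffing oscillators and R\"ossler systems}
\label{S5}

The two chaotic models of \cite{H} fall on opposite sides of the criterion. Both can be treated directly, without assuming a small mismatch or a dichotomy.

The unidirectionally coupled Van der Pol--Duffing oscillators are
\begin{equation}
\begin{split}
&\dot x_1=-\nu_1(x_1^3-\alpha x_1-y_1),\qquad
\dot x_2=-\nu_2(x_2^3-\alpha x_2-y_2)+\nu_2\eps(x_1-x_2),\\
&\dot y_{1,2}=x_{1,2}-y_{1,2}-z_{1,2},\qquad \dot z_{1,2}=\beta y_{1,2},
\end{split}
\end{equation}
with positive parameters. The mismatch changes only the time scale of the coupled variable, so condition (a) holds. Put
\begin{equation}
\tau=\frac1\eps\left(\frac1{\nu_2}-\frac1{\nu_1}\right),
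\label{tauV}
\end{equation}
and let $(\xi,\eta,\zeta)$ be the state of the response at time $t$ minus that of the drive at time $t-\tau$. Then
\[
\dot\xi/\nu_2=-[x_2^3-x_1^3(t-\tau)]-(\eps-\alpha)\xi+\eta+r,\qquad
\dot\eta=\xi-\eta-\zeta,\qquad\dot\zeta=\beta\eta,
\]
where $r=\eps[x_1(t)-x_1(t-\tau)-\tau\dot x_1(t-\tau)]$. Taylor's formula gives $\|r\|\le\eps\tau^2\|\ddot x_1\|/2$. Since the cube is increasing,
\[
\frac12\frac d{dt}\left(\frac{\xi^2}{\nu_2}+\eta^2+\frac{\zeta^2}\beta\right)
\le-(\eps-\alpha-1)\xi^2-(\xi-\eta)^2+\xi r .
\]
The left side has zero mean. Hence every regime with $\eps>1+\alpha$ satisfies
\begin{equation}
\|x_2(t)-x_1(t-\tau)\|\le\frac{\eps\,\tau^2\,\|\ddot x_1\|}{2(\eps-1-\alpha)} .
\end{equation}
The parameters of \cite{H} are $\alpha=0.35$, $\nu_1=100$ and $\nu_2=125$. The bound then holds for $\eps>1.35$, and $\tau=-0.002/\eps$. The sign means that the response runs ahead of the drive.

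The mutually coupled R\"ossler systems are
\begin{equation}
\begin{split}
&\dot x_{1,2}=-\omega_{1,2}y_{1,2}-z_{1,2}+\eps(x_{2,1}-x_{1,2}),\\
&\dot y_{1,2}=\omega_{1,2}x_{1,2}+ay_{1,2}+\eps(y_{2,1}-y_{1,2}),\\
&\dot z_{1,2}=p+z_{1,2}(x_{1,2}-c_0),
\end{split}
\label{R}
\end{equation}
with $a,p>0$. Put $\omega=(\omega_1+\omega_2)/2$ and $\Delta=\omega_1-\omega_2\ne0$. Condition (a) reads
\[
(-y,x)=2c\,(-\omega y-z,\ \omega x+ay).
\]
For every $c$ these two linear equations define a line, and a line carries no recurrent motion other than equilibria. So (a) fails on every chaotic set and on every UPO.

Let us find the time shift. Take any regime in the invariant region $z_{1,2}>0$ in which all variables are bounded by $R$. The constants below depend only on $R$ and on the parameters of the oscillators. Now let $\xi=x_1-x_2$, $\eta=y_1-y_2$, $\zeta=z_1-z_2$, and let $\bar x,\bar y$ be the half sums. With $q=\zeta/z_1$ we have
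\begin{align*}
\dot\xi+2\eps\xi&=-\Delta\,\bar y-\omega\eta-\zeta,&
\dot\eta+2\eps\eta&=\Delta\,\bar x+\omega\xi+a\eta,\\
\dot q&=-\frac p{z_1}\left(q-\frac{z_2\xi}p\right),&
\dot{\bar y}&=a\bar y+\omega\bar x+\frac{\Delta}{4}\,\xi .
\end{align*}
The first line gives $\xi,\eta=O(\eps^{-1})$. The bounded function $q$ relaxes towards $z_2\xi/p$ at a rate of at least $p/R$, so $|\zeta|\le R^2\sup|\xi|/p=O(\eps^{-1})$. Since $\dot{\bar y}$ is bounded, the first equation then yields $\xi=-\Delta\,\bar y/(2\eps)+O(\eps^{-2})$. Taking the bounded solution of the last equation, we obtain
\begin{equation}
x_2(t)=x_1(t)-\frac{\omega_1^2-\omega_2^2}{4\eps}\int_0^\infty e^{-as}x_1(t+s)\,ds+O(\eps^{-2}).
\end{equation}
The integral multiplies the component $e^{i\Omega t}$ by $1/(a-i\Omega)$. The leading time shift at frequency $\Omega$ is therefore
\begin{equation}
\tau(\Omega)=\frac{\omega_1^2-\omega_2^2}{4\eps\,(\Omega^2+a^2)} .
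\label{tauR}
\end{equation}
More precisely, if the energy in a fixed window stays bounded below, the shift (\ref{shift}) of the signal $x$ is the mean of (\ref{tauR}) with weight $\Omega\chi\,dS_{11}$, up to $O(\eps^{-2})$.

Formula (\ref{tauR}) is the same for chaotic regimes and for UPOs of all lengths, but it depends strongly on frequency. For $a=0.22$ the shifts at $\Omega=1$ and $\Omega=2$ differ by a factor of about $3.9$. Thus the frequency independence asserted in \cite{H} fails at strong coupling, although the exponent $-1$ is correct. We make no claim that the remainder is small at the moderate coupling $\eps=0.15$ used there.

An exact lag is impossible in (\ref{R}) at any coupling. Suppose that the first oscillator has a solution $(x,y,z)(t)$ bounded on $\mathbb R$, and that the second repeats it with lag $\tau$. Comparing their equations gives
\begin{equation}
\Delta\cdot x(t)=\eps[y(t+\tau)-y(t-\tau)],\qquad
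\Delta\cdot y(t)=-\eps[x(t+\tau)-x(t-\tau)].
\label{ex}
\end{equation}
The first relation turns the equation for $y$ into a linear differential--difference equation. Its characteristic function is $i\Omega$ plus an analytic function bounded on the real axis, so it has finitely many real zeros. The Fourier transform of $y$ is supported on these zeros. Being bounded, $y$ is a finite sum of harmonics, and then so are $x$ and $z$.

Since $p\ne0$, we have $z\not\equiv0$. If $x$ were not constant, the highest frequency of $zx$ could not cancel in the equation for $z$. So $x$ is constant. Then (\ref{ex}) gives $y=0$ and $x=0$, and the equation for $x$ gives $z=0$, a contradiction.

\section{Unstable periodic orbits}
\label{S6}

Lag synchronization is closely related to the in-phase UPOs of the coupled system \cite{PZK}, and their time shifts were computed in \cite{H} for lengths up to six. Theorem~\ref{T1} applies to every hyperbolic UPO of $F$ on which $G\not\equiv0$. A coupling is admissible for such an orbit exactly when no transverse Floquet multiplier lies on the unit circle. The window may contain the base harmonic alone.

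Condition (a) passes from a set to its subsets. Hence one UPO in the support of a chaotic measure, on which one observable violates the equality in (d), excludes lag synchronization for that measure at all its admissible couplings.

There is also a converse. Let $\Lambda$ be a compact invariant set with a dense orbit and a dense family of UPOs. Suppose that each of these UPOs satisfies (a), for instance by passing test (d), with a constant that may depend on the orbit.

On the part of $\Lambda$ where $HF\ne0$, the function $c(X)=G\cdot HF/|HF|^2$ is continuous and is constant along each of the UPOs. By their density, $c(\varphi_tX)=c(X)$ whenever both sides are defined. The dense orbit then shows that $c$ is a single constant. A UPO of the family on which $HF\equiv0$ has $G\equiv0$. So $G=cHF$ holds on all these UPOs, and by continuity on $\Lambda$.

Thus, if the UPOs obey the exact law individually, they obey it with a common coefficient. Every ergodic measure on $\Lambda$ that feels the mismatch is then lag synchronized at its admissible couplings, with the lag $c\delta/\eps+o(\delta)$.

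\section{Conclusion}
\label{S7}

The law $\tau\sim\eps^{-1}$ proposed in \cite{H} contains two different statements. As an exact dependence of the first-order time shift on the coupling, it is necessary and sufficient for lag synchronization. One band of a typical signal at two couplings is enough to test it, and no other nonzero exponent is possible. As an asymptotic dependence at strong coupling, it holds throughout the class of Theorem~\ref{T2}, and its coefficient is independent of frequency precisely under lag synchronization. The Van der Pol--Duffing oscillators have the common lag (\ref{tauV}), whereas the R\"ossler systems have the frequency-dependent shift (\ref{tauR}).

The general theorems require a uniform dichotomy. They do not describe intermittent lag synchronization or the onset of phase synchronization. Nor do they cover the periodic Van der Pol pair of \cite{H}, whose coupling exerts the same force on both oscillators, so that $H=0$.

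\end{document}
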